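\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[On the zeros of Potts partition functions]{On the zeros of Potts partition functions\\ for self-dual square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every integer $q\geq5$ and every large $L$, the partition function of the $q$-state Potts model on the self-dual $L\times L$ square lattice has at least $cL$ zeros in the right half-plane off the self-dual circle. This disproves the circle conjecture of Chen, Hu and Wu for finite square lattices.
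\end{abstract}
\maketitle

\section{Introduction}

The Potts partition function of a self-dual planar graph is a polynomial with a functional equation, and computations place a remarkable number of its zeros exactly on the circle of symmetry. We begin with a case in which all of them lie there.

For a finite graph $\mathcal G$, put $x=(e^K-1)/\sqrt q$ and
\[
Z_{\mathcal G}(x)=\sum_{s:V(\mathcal G)\to\{1,\dots,q\}}\exp\Bigl(K\sum_{ij\in E(\mathcal G)}\delta_{s_i,s_j}\Bigr)
=\sum_{\omega\subset E(\mathcal G)}(\sqrt q\,x)^{|\omega|}q^{k(\omega)},
\]
where $k(\omega)$ counts the components of the spanning subgraph $\omega$. Let $\mathcal G_L$ be obtained from the square grid $[0,L]^2$ by contracting its top and right sides to one vertex. This graph has $L^2+1$ vertices and $2L^2$ edges, and it is self-dual. Hence $P_L=q^{-L^2-1}Z_{\mathcal G_L}$ satisfies
\begin{equation}\label{fe}
P_L(x)=x^{2L^2}P_L(1/x).
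\end{equation}
For example, $P_1(x)=1+2q^{-1/2}x+x^2$. Wu, Rollet, Huang, Maillard, Hu and Chen \cite{W} found that, for fixed $L$,
\[
\lim_{q\to\infty}P_L(x)=\prod_{j=1}^{L}\frac{1-x^{2(L+j)}}{1-x^{2j}},
\]
whose zeros are roots of unity. The other standard self-dual piece of the square lattice is the cylinder $\mathcal H_{M,N}$. It consists of $M$ rings of length $N$ and one more vertex, which is joined to every vertex of the first ring.

In 1996, Chen, Hu and Wu \cite{CHW} proposed the following statement for finite $q$.
\medskip

\noindent{\bf Conjecture.} For finite planar self-dual lattices, all zeros of the Potts partition function in $\Re x>0$ lie on the circle $|x|=1$.
\medskip

Lu and Wu \cite{LW} solved the case $q=2$ on $\mathcal H_{M,N}$ and found agreement with it. Further numerical support for square lattices is collected in \cite{KC}. Billiot, Corset and Fontenas \cite{BCF} observed that the statement cannot be extended to all planar self-dual graphs. For the square lattices themselves, we know of no earlier proof or disproof for any $3\leq q<\infty$. The rigorous theory of zeros near a first order transition \cite{BBCKK} concerns periodic boundary conditions and, for the Potts model, large $q$.

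For $q>4$ an ordered and a disordered phase coexist at $x=1$. Let $\Delta>0$ be the difference between their numbers of open edges per vertex, and let $\sigma_0>0$ be the surface tension between them along a lattice axis. These are defined in Sections \ref{s:def} and \ref{s:first}. Our main result is as follows.

\begin{theorem}[Zeros off the circle]\label{main}
Let $q\geq5$ be an integer, let $\tau_0=\sigma_0/\Delta$, and let $0<\eta<\tau_0$. There are $c,C>0$, depending on $q$ and $\eta$, such that for every sufficiently large $L$ the number of zeros of $P_L$ in
\[
\{e^{\tau/L}\,:\,|\tau-\tau_0|<\eta\},
\]
counted with multiplicity, is between $cL$ and $CL$. In particular, the conjecture fails on $\mathcal G_L$ for all but finitely many $L$.
\end{theorem}

The conjecture also fails on cylinders, for a different and more elementary reason.

\begin{theorem}\label{cyl}
If $q$ is sufficiently large and $M\geq M_0(q)$, then $Z_{\mathcal H_{M,3}}$ has zeros with $\Re x>0$ and $|x|\neq1$.
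\end{theorem}

\begin{remark}
The boundary of $\mathcal G_L$ forces an interface between two opposite corners. For $x=e^{\tau/L}$ it bends towards the free sides, and $\tau_0$ is the value at which it becomes tangent to them. Theorem \ref{main} detects this transition.
\end{remark}

\begin{remark}
We do not settle the cases $q=3,4$. Chen, Hu and Wu also conjectured that, for free or periodic boundary conditions, the zeros in $\Re x>0$ approach the circle in the thermodynamic limit. Our results do not decide that assertion.
\end{remark}

The proof rests on the discontinuity theorem of Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion \cite{DGHMT}, and on the invariance principle of Dober, Glazman and Ott \cite{DGO}. Several methods are also borrowed. The passage from a real singularity to complex zeros is the principle of Yang and Lee \cite{YL}, applied here at surface order. Coarse graining followed by compactness for sets of finite perimeter is the approach to the Wulff construction of \cite{ABCP,Bo,CP}. Squares with corners rounded by the Wulff shape were studied by Schonmann and Shlosman \cite{SS} for the Ising model. For large $q$, chessboard estimates for the Potts model go back to \cite{KS}, and the order--disorder surface tension was studied in \cite{MMRS}.
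\medskip

Section \ref{s:def} contains definitions and the quoted theorems, and Section \ref{s:out} describes the plan. Theorem \ref{cyl} is proved in Section \ref{s:cyl}. Sections \ref{s:first} to \ref{s:third} derive Theorem \ref{main} from one lemma and five propositions, whose proofs occupy Sections \ref{s:prel} to \ref{s:var}.

\section{Definition of the cost of an interface}\label{s:def}

\subsection{Random-cluster measures}

Fix an integer $q\geq5$. The letters $c,C$ denote positive constants, and distances are taken in the maximum norm. For a finite set $G$ of edges of $\Z^2$, the critical free measure is
\[
\phi^0_G(\omega)=Z(G)^{-1}q^{|\omega|/2-\operatorname{rk}\omega}\qquad(\omega\subset G),
\]
where $\operatorname{rk}\omega$ is the size of a spanning forest of $\omega$. The edges in $\omega$ are open, and all other edges of $\Z^2$ are closed. A dual path moves from face to face across closed edges. Let $\phi^0,\phi^1$ be the free and wired infinite volume measures. For a set $F$ of edges, we also write $F$ for the event that all its edges are open.

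We use the standard facts in \cite[Chapters 3, 4, 6]{Gr}: finite energy, the FKG inequality, the duality between $\phi^0$ and $\phi^1$, and the stochastic ordering $\phi^0_G\preceq\phi^0_{G'}\preceq\phi^0\preceq\phi^1$ for $G\subset G'$. This ordering persists after conditioning on the states of some edges of $G$. We also use the Markov property: if all edges leaving a set of vertices are closed, the configuration inside has the free law. Its dual form says that if all edges on the boundary of a finite union of faces are open, the dual configuration inside has the free law.

\begin{theorem}[\cite{DGHMT}]\label{disc}
For $q>4$ we have $\phi^0\neq\phi^1$. The $\phi^0$-probability that an open path joins the origin to distance $n$ is at most $e^{-cn}$.
\end{theorem}

Let $\rho_i$ be the $\phi^i$-probability that a given edge is open. Then $\rho_0+\rho_1=1$ and
\[
\Delta:=2(\rho_1-\rho_0)>0 .
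\]
Revealing the clusters of the boundary of a box gives the following consequence of Theorem \ref{disc}, which we call \emph{locality}. If $G$ and $G'$ agree within distance $n$ of a face, then $\phi^0_G$ and $\phi^0_{G'}$ differ by $O(e^{-cn})$ on events determined by the edges of this face. Dually, the same is true of $\phi^1(\,\cdot\mid F)$ as a function of $F$. In particular, covariances of edges decay exponentially under $\phi^0$ and $\phi^1$.

\begin{theorem}[{\cite[Section 1.2]{DGO}}]\label{bridge}
Let $q>4$. Consider the critical measure on the edges of $[-n,n]^2$ together with the edges of $\Z\times\Z_{\geq0}$ that touch this square. Declare the other edges of $\Z\times\Z_{\geq0}$ open and all remaining edges closed. For $|k|\leq n$, let $\Gamma^-(k)$ be the least height in column $k$ of the open cluster of the upper boundary. Let $\Gamma^+(k)$ be the greatest height, in the two adjacent columns of faces, of the dual cluster of the lower boundary.

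Then the linear interpolations of $n^{-1/2}\Gamma^\pm(2tn-n)$, $0\leq t\leq1$, converge in law to a positive multiple of the Brownian bridge. With probability tending to one, $\max_k|\Gamma^+(k)-\Gamma^-(k)|\leq C\log^2n$.
\end{theorem}

\subsection{Costs, cells and patterns}

A \emph{region} $V$ is a finite union of closed faces. We write $|V|$ for its area, $|\partial V|$ for its perimeter and $\E(V)$ for the set of edges contained in it. In the notation for measures and costs, we abbreviate $\E(V)$ to $V$.

\begin{definition}
For finite sets of edges $F\subset G$, the cost is
\[
\cC(F,G)=\log\phi^1(F)-\log\phi^0_G(F).
\]
For regions $A\subset D$, we put $\phi_{A,D}=\phi^0_D(\,\cdot\mid A)$.
\end{definition}

\begin{definition}
A cell is a lattice rectangle $R$ whose boundary is divided into a wired arc $\partial^1R$ and a free arc $\partial^0R$ by two lattice points on opposite closed sides. Its width is the distance between these sides, and its height is their length. Its chord $\bv(R)$ is the segment, or vector, joining the two points.

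A pattern is a pair of regions $A\subset D$ with $D=A\cup R_1\cup\dots\cup R_k$, where the $R_i$ are disjoint cells and $R_i\cap A=\partial^1R_i$. Its seam is $\partial A\cap\partial D$.
\end{definition}

Thus the interface of a pattern fluctuates in the cells and is frozen along the seam. For an edge $e\subset\partial V$, let $d_V(e)$ be its distance to the part of $\partial V$ not on the line containing $e$. Errors will be measured by
\[
\fe(V)=\sum_{e\subset\partial V}\exp(-c_0d_V(e)),
\]
where $c_0>0$ is a small constant. This stays bounded when a fixed shape is dilated.

Put $\Lambda=[0,L]^2$, $D_L=[0,2L]^2$ and $A_L=\overline{D_L\setminus\Lambda}$. Then $(A_L,D_L)$ is a pattern with one cell $\Lambda$ and a seam of length $6L$. The measure $\mu_L=\phi_{A_L,D_L}$ is the critical random-cluster measure of $\mathcal G_L$. Writing $N$ for the number of open edges of $\mathcal G_L$, we define
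\[
\Xi_L(\tau)=e^{-\tau L}\,\frac{P_L(e^{\tau/L})}{P_L(1)}=\mu_L\bigl[e^{\tau(N-L^2)/L}\bigr].
\]
This entire function is even by \eqref{fe}, and
\begin{equation}\label{triv}
\Xi_L(0)=1,\qquad|\Xi_L(\tau)|\leq\Xi_L(\Re\tau)\leq e^{L|\tau|}.
\end{equation}

\section{Outline of the proof}\label{s:out}

\noindent{\bf 1.} We show that the cost of a pattern is nearly additive over its cells. Together with monotonicity, this gives a norm $\sigma$, the surface tension. Theorem \ref{bridge} then shows that $\sigma$ is differentiable on the axes. See Section \ref{s:first}.
\medskip

\noindent{\bf 2.} For real $\tau$ we express $\lim L^{-1}\log\Xi_L(\tau)$ by a variational problem, and solve that problem. The limit is elementary for $\tau\geq\tau_0$, and is strictly smaller than the same elementary expression for $0<\tau<\tau_0$. See Section \ref{s:second}.
\medskip

\noindent{\bf 3.} If $\Xi_L$ had only $o(L)$ zeros near $\tau_0$, the limit would be real analytic there. See Section \ref{s:third}.
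\medskip

Most of the work lies in the upper bound of the second step, since no cluster expansion is available when $q$ is small.

\section{The case of cylinders}\label{s:cyl}

We prove Theorem \ref{cyl}. This section is independent of the others.

Put $v=\sqrt q\,x$. We use the usual transfer matrix on connectivity states (see \cite{CSS}). Up to symmetry, the vertices of a ring of length three form three, two or one classes. In this order of states, the edges of a ring and the edges between rings act by
\begin{align*}
H&=\begin{pmatrix}1&0&0\\3v&1+v&0\\3v^2+v^3&(1+v)(2v+v^2)&(1+v)^3\end{pmatrix},\\
V&=\begin{pmatrix}(q+v)^3&(q+v)(q+2v)&q+3v\\0&(q+v)v^2&3v^2\\0&0&v^3\end{pmatrix},
\end{align*}
and $Z_{\mathcal H_{M,3}}=(q^3,q^2,q)(HV)^M(0,0,1)^{\mathsf T}$. With $s=2+v+q/v$ and $p=s+q-1$, the characteristic polynomial of $v^{-3}HV$ is
\[
\lambda^3-\bigl(s^3+(4-3q)s+8-4q\bigr)\lambda^2+p\bigl(s^3+3s^2+2s+(p-1)^2\bigr)\lambda-p^4 .
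\]
Let $\epsilon=q^{-1/2}$ and $t=\epsilon s=x+x^{-1}+2\epsilon$. For bounded $t$ and large $q$, one root is $\lambda_0=\epsilon^{-2}(1+O(\epsilon))$. The other two satisfy
\[
\lambda_++\lambda_-=\epsilon^{-3}\bigl(t^3-3t-5\epsilon+O(\epsilon^2)\bigr),\qquad
\lambda_+\lambda_-=\epsilon^{-6}\bigl(1+6\epsilon t+O(\epsilon^2)\bigr).
\]
Hence
\[
\psi(t):=\frac{\lambda_++\lambda_-}{\sqrt{\lambda_+\lambda_-}}=t^3-3t-\epsilon(3t^4-9t^2+5)+O(\epsilon^2)
\]
is holomorphic, and is real for real $t$. Near $t=1$ it has exactly one critical point $t_*$, which is real and nondegenerate. Moreover
\[
\psi(t_*)=-2+\epsilon+O(\epsilon^2)\in(-2,2).
\]
Therefore $\psi$ takes values in $(-2,2)$ on an arc that crosses the real axis perpendicularly at $t_*$. On this arc $\lambda_+\neq\lambda_-$ and $|\lambda_+|=|\lambda_-|>|\lambda_0|$. Its nonreal points correspond to points $x$ near $e^{i\pi/3}$ with $|x|\neq1$.

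Locally $v^{-3M}Z_{\mathcal H_{M,3}}=a_0\lambda_0^M+a_+\lambda_+^M+a_-\lambda_-^M$. Continuation around a simple zero of $\psi+2$ near $t_*$ exchanges $a_+$ and $a_-$. If either vanished identically, we would thus have $Z_{\mathcal H_{M+1,3}}=v^3\lambda_0Z_{\mathcal H_{M,3}}$ throughout $1/2<|x|<2$. At $x=1$ this contradicts $Z_{\mathcal H_{M,3}}\geq q^{3M}$. Also, $\lambda_+/\lambda_-$ is not constant. Under these conditions the Beraha--Kahane--Weiss theorem \cite[Theorem 1.5]{So} says that every neighbourhood of a point with two dominant eigenvalues contains a zero for all large $M$. Theorem \ref{cyl} follows. \qed

\section{The first step of the proof of Theorem \ref{main}}\label{s:first}

\begin{lemma}\label{add}
There are a constant $\kappa$ and a real function $\theta$ on cells, invariant under the symmetries of the lattice, such that every pattern satisfies
\[
\cC(A,D)=\kappa\,|\partial A\cap\partial D|+\sum_i\theta(R_i)+O\bigl(\fe(A)+\fe(D)\bigr).
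\]
\end{lemma}

\begin{proposition}\label{norm}
There is a norm $\sigma$ on $\R^2$, invariant under the symmetries of the square, with the following properties.
\begin{enumerate}
\item If $R$ has width $m\geq2$ and height at most $m^2$, then $\theta(R)\geq\sigma(\bv(R))-C\log^2m$.
\item Suppose that $R_L/L$ tends to a nondegenerate rectangle, and that the rescaled chords tend to a segment $\bv$ not contained in its boundary. Then $\theta(R_L)/L\to\sigma(\bv)$.
\end{enumerate}
\end{proposition}

We put $\sigma_0=\sigma(1,0)$. The two statements above give
\begin{equation}\label{base}
\cC(A_L,D_L)=\bigl(6\kappa+\sigma(1,1)+o(1)\bigr)L .
\end{equation}

\begin{proposition}\label{cusp}
We have $\sigma(1,t)=\sigma_0+o(t)$ as $t\to0$.
\end{proposition}

These results are proved in Sections \ref{s:prel}, \ref{s:norm} and \ref{s:cusp}. The Wulff shape is
\[
W=\{z\in\R^2:z\cdot\bv\leq\sigma(\bv)\text{ for all }\bv\}.
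\]
It lies in $[-\sigma_0,\sigma_0]^2$ and contains the midpoints of the four sides of this square. By Proposition \ref{cusp}, it contains no other point of these sides. Define $w(h)=\max\{k:(h,k)\in W\}$ for $-\sigma_0\leq h\leq0$, and $w(h)=\sigma_0$ for $h\geq0$. Then $w$ is continuous, concave and nondecreasing, and
\begin{equation}\label{w}
w(-\sigma_0)=0,\qquad\sigma_0+h\leq w(h)<\sigma_0\quad(-\sigma_0\leq h<0).
\end{equation}

\section{The second step of the proof of Theorem \ref{main}}\label{s:second}

Let $\Omega=[0,1]^2$. For a set $S\subset\Omega$ of finite perimeter, put $\hat S=S\cup A_1$. Let $\partial^*\hat S$ be its reduced boundary and $\nu$ its outer normal. We refer to \cite[Chapter 3]{AFP} for these notions. For $\beta>0$, define
\[
\cT(S)=\int_{\Omega\cap\partial^*\hat S}\sigma(\nu)\,d\mathcal H^1,\qquad
J(\beta)=\inf_S\bigl\{\cT(S)+\beta\,|\Omega\setminus S|\bigr\}.
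\]
The set $S$ represents the ordered phase. Since $\Omega$ is closed, $\cT$ also counts interfaces lying on its sides.

\begin{proposition}\label{var}
We have
\[
J(\beta)=\max_{-\sigma_0\leq h\leq0}\Bigl\{\frac1\beta\int_h^{h+\beta}w(t)\,dt-h\Bigr\},
\]
and $h=-\sigma_0$ attains the maximum when $\beta\geq\sigma_0$. The infimum defining $J(\beta)$ is attained by the part of $\Omega$ above a monotone curve from $(0,1)$ to $(1,0)$.
\end{proposition}

For $\tau>0$, put
\[
\Phi(\tau)=\sigma(1,1)+\tfrac12\Delta\tau-J(\Delta\tau).
\]

\begin{proposition}\label{lower}
For $\tau>0$ we have $\liminf L^{-1}\log\Xi_L(\tau)\geq\Phi(\tau)$.
\end{proposition}

\begin{proposition}\label{upper}
For $\tau>0$ we have $\limsup L^{-1}\log\Xi_L(\tau)\leq\Phi(\tau)$.
\end{proposition}

We prove Propositions \ref{lower}, \ref{upper} and \ref{var} in Sections \ref{s:lower}, \ref{s:upper} and \ref{s:var}, respectively. They have the following consequence.

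\begin{theorem}\label{limit}
The functions $L^{-1}\log\Xi_L$ converge to $\Phi$ on $(0,\infty)$. The function $\Phi$ is continuous, but it is not real analytic at $\tau_0=\sigma_0/\Delta$.
\end{theorem}

\begin{proof}
Only the last assertion remains. Put $\gamma=\int_{-\sigma_0}^0(\sigma_0-w)$. For $\beta\geq\sigma_0$, Proposition \ref{var} gives $J(\beta)=2\sigma_0-\gamma/\beta$. For $\beta<\sigma_0$, the choice $h=-\sigma_0$ and \eqref{w} give
\[
J(\beta)\geq2\sigma_0-\frac1\beta\int_{-\sigma_0}^{\beta-\sigma_0}(\sigma_0-w)>2\sigma_0-\frac\gamma\beta .
\]
Hence $J$ is not real analytic at $\sigma_0$.
\end{proof}

\section{The third step of the proof of Theorem \ref{main}}\label{s:third}

Let $n_L$ be the number of zeros of $\Xi_L$ in the disc $\mathbb D=\{|\tau-\tau_0|<\eta\}$. For large $L$, this is the number in Theorem \ref{main}. Jensen's formula and \eqref{triv} give $n_L\leq CL$.

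Suppose that $n_L=o(L)$ along a subsequence. The subharmonic functions $u_L=L^{-1}\log|\Xi_L|$ are locally uniformly bounded above and vanish at $0$. By \cite[Theorem 4.1.9]{Ho}, a further subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\limsup u_L\leq u$ everywhere. The Riesz measure of $u_L$ gives mass $n_L/L$ to $\mathbb D$. Thus $u$ is harmonic in $\mathbb D$.

By \eqref{triv} and Theorem \ref{limit}, we have $u(\tau)\leq\Phi(\Re\tau)$ almost everywhere in $\mathbb D$, and hence everywhere by continuity. For real $\tau\in\mathbb D$ we also have $\Phi(\tau)=\lim u_L(\tau)\leq u(\tau)$. Therefore $\Phi=u$ on $\mathbb D\cap\R$, and $\Phi$ is real analytic at $\tau_0$. This contradicts Theorem \ref{limit}. We conclude that $\liminf n_L/L>0$, which proves Theorem \ref{main}. \qed

\section{Preliminaries for the proofs of the propositions}\label{s:prel}

\subsection{Comparison of costs}

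\begin{lemma}\label{mono}
Let $F_0\subset F\subset G$.
\begin{enumerate}
\item Adding an edge of $G\setminus F$ to $F$, or deleting it from $G$, increases $\cC(F,G)$ by an amount in $[0,C]$.
\item If $\varphi\geq0$ depends only on the edges of $F$, then
\[
\phi^0_G[\varphi\mid F_0]\geq e^{\cC(F_0,G)-\cC(F,G)}\,\phi^1[\varphi\mid F_0].
\]
\item Let $A\subset D$ be regions. Suppose that $F\subset\E(A)$ contains every edge of $\partial A$, that $G\supset\E(D)$, and that no edge of $G\setminus\E(D)$ touches $D$. Then $\cC(F,G)=\cC(A,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two increments in (1) are
\[
\log\frac{\phi^1(e\text{ open}\mid F)}{\phi^0_G(e\text{ open}\mid F)},\qquad
\log\frac{\phi^0_G(e\text{ closed})}{\phi^0_G(e\text{ closed}\mid F)}.
\]
They lie in $[0,C]$ by monotonicity and finite energy.

For a configuration $\xi$ on $F$, the ratio $\phi^0_G(\xi)/\phi^1(\xi)$ does not increase when an edge is opened, because the conditional odds of that edge are larger under $\phi^1$. Hence the ratio is at least $e^{-\cC(F,G)}$. This gives (2).

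In (3), the restriction of $\phi^0_G$ to $\E(D)$ is $\phi^0_D$. Moreover $\phi^0_D(A\mid F)=\phi^1(A\mid F)$ by the dual Markov property.
\end{proof}

Call an edge \emph{$k$-ordered} if the dual clusters of its two faces have diameter at most $k$. Call it \emph{$k$-disordered} if the open clusters of its two endpoints have diameter at most $k$.

\begin{lemma}\label{force}
Let $A_0\subset A\subset D\subset D_0$ be regions and let $k\geq10$. Let $X^*$ consist of the edges of $\partial A$ outside $\E(A_0)$, and let $Y^*$ consist of the edges of $\E(D_0)\setminus\E(D)$ that touch $D$. Take $X\subset X^*$ and $Y\subset Y^*$. Suppose that $X$ is at distance more than $3k$ from $Y$ and from $\R^2\setminus D_0$, and that $Y$ is at distance more than $3k$ from $A_0$.

Let $\mathcal E_X$ be the event that all edges of $X$ are $k$-ordered, and $\mathcal E_Y$ the event that all edges of $Y$ are $k$-disordered. Then
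\[
\log\phi_{A_0,D_0}(\mathcal E_X\cap\mathcal E_Y)\leq\cC(A_0,D_0)-\cC(A,D)+C|X^*\setminus X|+C|Y^*\setminus Y| .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_{A_0,D_0}$. The two events depend on the disjoint sets $\mathcal X,\mathcal Y$ of edges within distance $k+3$ of $X,Y$.

Condition on the edges outside $\mathcal Y$, and reveal the open clusters of their endpoints. On $\mathcal E_Y$ these clusters do not touch $Y$. Whenever they do not touch $Y$, the unrevealed edges have a free law on a subset of $\E(D_0)$ containing $Y$. Therefore
\[
\phi(Y\text{ closed}\mid\omega|_{\mathcal Y^c})\geq\phi(\mathcal E_Y\mid\omega|_{\mathcal Y^c})\,\phi^0_{D_0}(Y\text{ closed}).
\]
Revealing dual clusters gives in the same way
\[
\phi(X\mid\omega|_{\mathcal X^c})\geq\phi(\mathcal E_X\mid\omega|_{\mathcal X^c})\,\phi^1(X\mid A_0).
\]
Applying the two inequalities in turn, we get
\begin{align*}
\phi(\mathcal E_X\cap\mathcal E_Y)&\leq\frac{\phi(X\text{ open},\,Y\text{ closed})}{\phi^1(X\mid A_0)\,\phi^0_{D_0}(Y\text{ closed})}\\
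&=\exp\bigl(\cC(A_0,D_0)-\cC(\E(A_0)\cup X,\E(D_0)\setminus Y)\bigr).
\end{align*}
Now replace $X,Y$ by $X^*,Y^*$ using Lemma \ref{mono}(1), and apply Lemma \ref{mono}(3).
\end{proof}

\subsection{Proof of Lemma \ref{add}}

Add the faces of a region $V$ in lexicographic order. This writes each of $\log Z(V)$ and $\log\phi^1(V)$ as a sum $\sum_{z\subset V}\psi(V-z)$ over faces. In the first case, the term is minus the logarithm of the probability that the new edges are closed, under the free measure on the faces added so far. In the second, it is the logarithm of the conditional probability that they are open. By finite energy and locality, $\psi$ is bounded, and it changes by $O(e^{-cn})$ when its argument is changed beyond distance $n$. In particular it extends to infinite unions of faces.

Let $f=\psi(\R^2)$. For each of the four directions $j$, let $f+g_j(n)$ be the value of $\psi$ on the half-plane whose boundary is $n$ faces away in direction $j$. Then $g_j(n)=O(e^{-cn})$. Let $n_j(z)$ be the number of faces between $z$ and $\partial V$ in direction $j$. Let $k(z)$ be the largest radius within which $\partial V$, seen from $z$, is contained in one line. Then
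\[
\psi(V-z)=f+\sum_jg_j(n_j(z))+O(e^{-ck(z)}).
\]
For each $z$ there is an edge $e\subset\partial V$ with $\operatorname{dist}(z,e)+d_V(e)\leq C(k(z)+1)$. Hence the errors sum to $O(\fe(V))$ if $c_0$ is small. Next sum $g_j(n_j(z))$ along each row or column of faces ending at an edge $e\subset\partial V$. The result is $\sum_{n\geq0}g_j(n)+O(e^{-cd_V(e)})$.

Opposite directions account for equally many edges of $\partial V$. The resulting horizontal and vertical coefficients are equal, as one sees by comparing $n\times2n$ and $2n\times n$ rectangles. We obtain constants such that
\begin{align*}
\log Z(V)&=f_0|V|+b_0|\partial V|+O(\fe(V)),\\
\log\phi^1(V)&=f_1|V|+b|\partial V|+O(\fe(V)).
\end{align*}

We have $|\E(A)|=2|A|+|\partial A|/2$. If $A$ has $h$ holes, Euler's formula gives $\operatorname{rk}\E(A)=|\E(A)|-|A|-h$. The configuration $\E(A)$ thus has weight $q^{h-|\partial A|/4}$, and $h=O(\fe(A))$. Each cell of a pattern meets the rest of $D$ only along its wired arc, which is connected. Therefore
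\[
\phi^0_D(A)=Z(D)^{-1}q^{h-|\partial A|/4}\prod_iZ^*(R_i),
\]
where $Z^*(R)$ is the sum defining $Z$ for the graph $\E(R)$ with $\partial^1R$ contracted.

For a square $A=D$, Lemma \ref{mono} gives $0\leq\cC(A,A)\leq C|\partial A|$. Hence $f_1=-f_0$. The lemma follows with $b_1=b+\frac14\log q$, $\kappa=b_0+b_1$ and
\[
\theta(R)=f_0|R|+b_0|\partial^0R|+b_1|\partial^1R|-\log Z^*(R).
\]
This completes the proof. \qed

\section{Proof of Proposition \ref{norm}}\label{s:norm}

Call a cell \emph{standard} if its chord runs from the left side to the right side, its wired arc contains the top side, its width is $m\geq2$, and its height is at most $m^2$. For such a cell put
\[
\ell(R)=\lceil\log^2m\rceil,\qquad\tilde\bv(R)=\bv(R)+(2\ell(R),0),\qquad\tilde\theta(R)=\theta(R)+C_1\ell(R),
\]
where $C_1$ is a large constant. For $\bv$ in the open right half-plane, define
\begin{equation}\label{sig}
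\sigma(\bv)=\inf\Bigl\{\sum_i\lambda_i\tilde\theta(R_i):\lambda_i>0,\ \sum_i\lambda_i\tilde\bv(R_i)=\bv\Bigr\},
\end{equation}
the infimum being over finite families of standard cells. This function is convex and positively homogeneous, with values in $[-\infty,\infty)$. Reflection in a vertical line shows that it is even in the second coordinate.

Every standard cell $R$ belongs to a pattern $(A_0,D_0)$, which we call its \emph{frame}. Prolong the wired arc horizontally by $m$ on both sides. Let $A_0$ be the region above this path, up to height $m$ above $R$, and let $D_0=A_0\cup R$. Then $\fe(A_0)+\fe(D_0)=O(1)$.

Let $R_L$ be as in (2). By symmetry, we may assume that these cells are standard. We claim that
\begin{equation}\label{limsup}
\limsup\theta(R_L)/L\leq\sigma(\bv).
\end{equation}
Fix a family in \eqref{sig} and a small $\epsilon>0$. Take $\lfloor(1-\epsilon)\lambda_iL\rfloor$ copies of $R_i$. Attach a horizontal segment of length $\ell(R_i)$ to both ends of the chord of each copy, and concatenate the copies from left to right. Order them so that the $j$-th copy of $R_i$ is used at time $j/\lambda_i$. The chain then stays at bounded distance from a segment parallel to $\bv$. Centre it on the chord of $R_L$. For large $L$ it lies inside $R_L$. Join its ends to the ends of that chord by staircases with three segments each, of total length $O(\epsilon L)$.

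Let $A$ consist of $A_0$ and the part of $R_L$ above these segments and cells, where $(A_0,D_0)$ is the frame of $R_L$. Let $D$ consist of $A$ and the small cells. Then $(A,D)$ is a pattern, and $\cC(A_0,D_0)\leq\cC(A,D)$ by Lemma \ref{mono}(1). In $R_L$, the boundaries of $A$ and $D$ are graphs of step functions. A small cell of width $m$, with its two segments, contributes at most
\[
C\bigl(1+m^2e^{-c_0\min(m,\ell)}\bigr)\leq C
\]
to $\fe(A)+\fe(D)$. The remaining edges contribute $O(\epsilon L)$. If $C_1$ is large enough, Lemma \ref{add} gives
\[
\theta(R_L)\leq L\sum_i\lambda_i\tilde\theta(R_i)+O(\epsilon L).
\]
This proves \eqref{limsup}.

Next let $\ell=\lceil\log^2n\rceil$, $D=[-n-\ell,n+\ell]^2$ and $A=\{z\in D:\min(|z_1|,|z_2|)\leq\ell\}$. This is a pattern with four congruent square cells $R$ with diagonal chords. Hence $\cC(A,D)=4\theta(R)+O(\ell)$. By Theorem \ref{disc}, an open crossing of $A$ from left to right has probability $1-o(1)$ under $\phi^1$, and at most $e^{-cn}$ under $\phi^0_D$. Lemma \ref{mono}(2) gives $\cC(A,D)\geq cn-o(1)$. By \eqref{limsup}, $\sigma(1,1)>0$.

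Convexity now shows that $\sigma$ is finite and continuous on the open half-plane. The inequality $\sigma(\tilde\bv(R))\leq\tilde\theta(R)$ holds by definition. Together with \eqref{limsup}, it proves (2).

Applying (2) to cells whose chords are diagonals, we find that $\sigma(a,b)=\sigma(b,a)$ for $a,b>0$. Thus $\sigma$ extends to a homogeneous function on $\R^2$ with the symmetries of the square. It is convex on each of the four open coordinate half-planes, hence on every line avoiding $0$, and hence on $\R^2$ by continuity. A nonzero seminorm with these symmetries is a norm. Finally, (1) follows from $\sigma(\tilde\bv(R))\leq\tilde\theta(R)$ and the triangle inequality. \qed

\section{Proof of Proposition \ref{cusp}}\label{s:cusp}

Let $Q_m^y$ be the standard cell $[-m,m]^2$ with chord from $(-m,0)$ to $(m,y)$. Put $\ell=\lceil\log^2m\rceil$ and $n=2m+\ell$. We first show that
\begin{equation}\label{cut}
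\theta(Q_n^0)\geq2\theta(Q_m^y)-o(\sqrt m)\qquad\text{for }y\in\{0,\lfloor\sqrt m\rfloor\}.
\end{equation}

Let $(A_0,D_0)$ be the frame of $Q_n^0$, and put $A_0'=\overline{A_0\setminus[-n-1,n+1]^2}$. Then $\phi_{A_0',D_0}$ is the measure of Theorem \ref{bridge}, and $\cC(A_0',D_0)\leq\cC(A_0,D_0)$. Place a copy of $Q_m^y$ on $[-n,-\ell]\times[-m,m]$ and its mirror image on $[\ell,n]\times[-m,m]$. Join them by the segment $I=[-\ell,\ell]\times\{y\}$. As in Section \ref{s:norm}, this defines a pattern with $A_0\subset A\subset D\subset D_0$, and
\[
\cC(A_0,D_0)-\cC(A,D)=\theta(Q_n^0)-2\theta(Q_m^y)+O(\ell).
\]

Fix $\epsilon>0$. We apply Lemma \ref{force} to $A_0'\subset A\subset D\subset D_0$ with $k=\ell$. To obtain $X,Y$ from $X^*,Y^*$, remove the $O(\epsilon\sqrt m)$ edges within distance $2\epsilon\sqrt m$ of $I$ or of $(\pm n,0)$. The conditions on distances hold for large $m$.

Consider the event that both $\Gamma^\pm$ are bounded by $m/2$ in absolute value, lie within $\epsilon\sqrt m$ of $y$ on $[-\ell-2,\ell+2]$, and lie within $\epsilon\sqrt m$ of $0$ at $\pm n$. By Theorem \ref{bridge}, its probability is at least some $p(\epsilon)>0$ for large $m$. On this event, the dual cluster of the lower boundary contains no face adjacent to $X$, and the open cluster of $A_0'$ does not touch $Y$.

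Given the open cluster of $A_0'$, the rest of the configuration has a free law. The dual statement also holds. By Theorem \ref{disc}, all other open and dual clusters have diameter at most $\ell$ with probability $1-o(1)$. Thus $\mathcal E_X\cap\mathcal E_Y$ has probability at least $p(\epsilon)/2$, and
\[
\log(p(\epsilon)/2)\leq\theta(Q_n^0)-2\theta(Q_m^y)+C\epsilon\sqrt m .
\]
Since $\epsilon$ is arbitrary, \eqref{cut} follows.

Put $a_m=\theta(Q_m^0)-2m\sigma_0$. By Proposition \ref{norm}(2), $a_m=o(m)$. The case $y=0$ of \eqref{cut} gives $a_m\leq a_n/2+o(\sqrt m)$. The iterates $m_j$ of the map $m\mapsto n$ satisfy $2^jm\leq m_j\leq C2^jm$. Hence $2^{-j}a_{m_j}\to0$, and
\[
a_m\leq o(1)\sum_{j\geq0}2^{-j}\sqrt{m_j}=o(\sqrt m).
\]
Now take $y=\lfloor\sqrt m\rfloor$ in \eqref{cut} and use Proposition \ref{norm}(1). We obtain
\[
\sigma(2m,\lfloor\sqrt m\rfloor)\leq2m\sigma_0+o(\sqrt m).
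\]
The even convex function $t\mapsto\sigma(1,t)$ therefore has derivative zero at $0$. \qed

\section{Proof of Proposition \ref{lower}}\label{s:lower}

Let $\beta=\Delta\tau$, and let $S$ be the minimizer in Proposition \ref{var}. Given $\epsilon>0$, approximate its boundary curve by a polygon $z_0=(0,1),z_1,\dots,z_k=(1,0)$ with short sides of finite negative slope, such that $\sum_i\sigma(z_i-z_{i-1})\leq\cT(S)+\epsilon$. Here we use that $\sigma$ takes equal values on a unit tangent and the unit normal.

Take the rectangle with diagonal $[Lz_{i-1},Lz_i]$, shrink it about its centre by the factor $1-\epsilon$, and round it to a cell $R_i$ wired on its top and right sides. Join $(0,L)$, the successive chords and $(L,0)$ by monotone lattice paths with two segments each. Let $A$ consist of $A_L$ and the part of $\Lambda$ above these paths and cells, and let $D=A\cup\bigcup R_i$. If the polygon is fine enough, then $|A\cap\Lambda|\geq(|S|-\epsilon)L^2$. By Lemmas \ref{mono} and \ref{add}, Proposition \ref{norm}(2) and \eqref{base},
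\begin{align*}
\cC(A,D_L)-\cC(A_L,D_L)&\leq\cC(A,D)-\cC(A_L,D_L)\\
&\leq\bigl(\cT(S)-\sigma(1,1)+C\epsilon\bigr)L
\end{align*}
for large $L$.

Write $N=N_1+N_0$, where $N_1$ counts the open edges of $\mathcal G_L$ in $A$. Put $t=\tau/L$. The FKG inequality and Lemma \ref{mono}(2) give
\[
\mu_L[e^{tN}]\geq\mu_L[e^{tN_1}]\,\mu_L[e^{tN_0}]\geq e^{\cC(A_L,D_L)-\cC(A,D_L)}\,\phi^1[e^{tN_1}]\,\phi^0_{D_L}[e^{tN_0}].
\]
By locality, $\phi^1[N_1]+\phi^0_{D_L}[N_0]=2\rho_0L^2+\Delta|A\cap\Lambda|+O(L)$. Since $2\rho_0-1=-\Delta/2$, Jensen's inequality yields
\[
L^{-1}\log\Xi_L(\tau)\geq\sigma(1,1)-\cT(S)+\beta\bigl(|S|-\tfrac12\bigr)-C(1+\beta)\epsilon .
\]
The right-hand side tends to $\Phi(\tau)$ as $\epsilon\to0$. \qed

\section{Proof of Proposition \ref{upper}}\label{s:upper}

\subsection{Coarse graining}

Put $r=\lfloor L^{1/2}(\log L)^{1/4}\rfloor$. A \emph{block} is a square of the grid $r\Z^2$, and a \emph{domino} is a union of two adjacent blocks. A short crossing of a domino joins its long sides, and a long crossing joins its short sides. A dual crossing starts and ends on faces just outside the sides concerned. Thus the absence of a short dual crossing is equivalent to the presence of a long open crossing, and likewise with the two types exchanged. Call a domino \emph{mixed} if it has short crossings of both types.

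\begin{lemma}\label{peierls}
For large $L$, any $k$ given dominoes in $\Lambda$ are all mixed with $\mu_L$-probability at most $e^{CL-ckr}$.
\end{lemma}

\begin{proof}
Choose a multiple $n$ of $4r$ with $L+2\leq n\leq2L$, and let $\phi_{\mathbb T}$ be the critical measure on the torus of side $n$. The law of $\mu_L$ in $\Lambda$ is obtained from $\phi_{\mathbb T}$ by conditioning on $O(L)$ edges. It is therefore enough to treat $\phi_{\mathbb T}$. The dominoes form four tilings of the torus, and we may replace $k$ by $k/4$ and assume that the given dominoes belong to one of them, say a horizontal one.

Since $q$ is an integer, $\phi_{\mathbb T}$ is the edge marginal of the Edwards--Sokal measure. Given the spins and edges on two opposite lattice lines, the two halves of the torus are independent and are mirror images in law. This gives reflection positivity, and hence the chessboard estimate \cite{FILS}, \cite[Section 5]{Bi}. It states that events $\mathcal A_i$ in distinct tiles satisfy
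\[
\phi_{\mathbb T}\Bigl(\bigcap_i\mathcal A_i\Bigr)\leq\prod_i\phi_{\mathbb T}(\mathcal A_i^\sharp)^{2r^2/n^2},
\]
where $\mathcal A^\sharp$ is the intersection of the reflected copies of $\mathcal A$ in all tiles.

The event that a domino is mixed is a union of at most $(2r+1)^4$ events $\mathcal A$ that prescribe the endpoints of the two crossings. On $\mathcal A^\sharp$, crossings in vertically adjacent tiles join up. Thus each column of tiles is crossed vertically by an open path and by a dual path. Cut the torus open to a square with free boundary, at the price of a factor $e^{Cn}$. The open paths in alternate columns are separated by dual paths. Hence at least $n/(5r)$ prescribed vertices lie in distinct open clusters of radius at least $n-1$. Revealing these clusters one at a time and using Theorem \ref{disc}, we get
\[
\phi_{\mathbb T}(\mathcal A^\sharp)\leq\exp(Cn-cn^2/r).
\]
Each domino thus contributes at most $(2r+1)^4\exp(Cr^2/n-cr)\leq e^{-cr/2}$.
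\end{proof}

For a block $B$, let $B^+$ be the concentric square of side $21r$. Suppose that $B^+$ lies in $\Lambda$ and contains no mixed domino. Each domino in $B^+$ has a long crossing of some type. This gives a short crossing of the same type in every perpendicular domino of $B^+$ sharing a block with it, and hence also a long one. Therefore either all dominoes in $B^+$ have long open crossings, or all have long dual crossings. We give $B$ the label $1$ in the first case and $0$ in the second. All other blocks meeting $\Lambda$ are unlabelled.

Let $U$ and $V$ be the unions of the blocks with labels $1$ and $0$. A horizontal open crossing and a vertical dual crossing of the same block cannot coexist. Hence the labels are well defined, and $\operatorname{dist}(U,V)\geq20r$. Both sets are at distance at least $10r$ from $\partial\Lambda$. Each block in the interior of $B^+$ is surrounded by a circuit of the given type in its eight neighbours. In particular, edges within distance $2$ of $U$ are $3r$-ordered, and edges within distance $2$ of $V$ are $3r$-disordered.

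Let $\mathcal U_K$ be the set of labellings of positive probability with at most $KL/r$ unlabelled blocks. Since $L^2/r^2=o(L)$, there are only $e^{o(L)}$ labellings and $e^{o(L)}$ sets of dominoes. Lemma \ref{peierls} gives
\begin{equation}\label{tight}
\mu_L(\text{the labelling is not in }\mathcal U_K)\leq e^{(C-cK)L}.
\end{equation}

\begin{lemma}\label{energy}
Put $\Sigma=N-2\rho_0L^2-\Delta|U|$. For fixed $K,a>0$ we have $\mu_L[\mathbf 1_u\,e^{a\Sigma/L}]\leq e^{o(L)}$, uniformly in $u\in\mathcal U_K$.
\end{lemma}

\begin{proof}
For a block $B$ to which $u$ gives the label $i$, let $\Sigma_B$ be the number of open edges in $B$ minus $2\rho_ir^2$. On $u$ we have $\Sigma\leq\sum_B\Sigma_B+O(KLr)$.

Split the blocks into $16$ classes according to their positions modulo $4r$. Within a class, the concentric squares $B'$ of side $3r$ are disjoint. Put $t=16a/L$. For a block with label $0$, let $\varphi_B$ be $e^{t\Sigma_B}$ times the indicator that no open path joins $B$ to $\partial B'$. For a block with label $1$, let $\varphi_B=e^{t\Sigma_B}$. Given the edges outside $B'$, the mean of $\varphi_B$ is at most $\pi_B[e^{t\Sigma_B}]$, where $\pi_B=\phi^0$ in the first case and $\pi_B=\phi^1(\,\cdot\mid\partial B\text{ open})$ in the second.

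Fix $\epsilon>0$. Under $\phi^0$ and $\phi^1$, the number of open edges in $B$ has variance $O(r^2)$. By locality, a monotone coupling of $\phi^1$ and $\phi^1(\,\cdot\mid\partial B\text{ open})$ has on average $O(r)$ discrepancies in $B$. Thus $\pi_B(\Sigma_B>\epsilon r^2)=O_\epsilon(1/r)$ in both cases. Since $tr^2=O(\sqrt{\log L})$,
\[
\pi_B[e^{t\Sigma_B}]\leq e^{\epsilon tr^2}+O_\epsilon(e^{Ctr^2}/r)\leq2e^{\epsilon tr^2}.
\]
By successive conditioning, the product of the $\varphi_B$ over one class has mean at most $\exp(16a\epsilon L+o(L))$. H\"older's inequality over the classes finishes the proof, since $\epsilon$ is arbitrary.
\end{proof}

\subsection{Approximation by patterns}

In the next lemma, cells and patterns have real coordinates. They are finite unions of rectangles with sides parallel to the axes.

\begin{lemma}\label{approx}
Let $S\subset\Omega$ have finite perimeter, and let $\mathcal L$ contain almost every horizontal and vertical line. For small $\epsilon>0$, there is a pattern $A_1\subset A\subset D\subset D_1$ with cells $R_i\subset\Omega$ and the following properties, where $C$ may depend on $S$.
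\begin{enumerate}
\item The seam has length at most $C\epsilon$ in $\Omega$.
\item We have $\sum_i\sigma(\bv(R_i))\geq\cT(S)-C\epsilon$.
\item The sides of the cells not on $\partial\Omega$ lie on lines of $\mathcal L$. On these sides, the sets $\partial^1R_i\setminus S$ and $\partial^0R_i\cap S$ have total length at most $C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that on every line of $\mathcal L$ both traces of $\mathbf 1_{\hat S}$ equal $\mathbf 1_{\hat S}$ almost everywhere. Let $\lambda$ be the length measure on $\partial^*\hat S$. Take $z\in\Omega\cap\partial^*\hat S$, not a corner of $\Omega$, and let $H_z$ be the half-plane obtained by blowing up $\hat S$ at $z$. If $z\in\partial\Omega$, then $\partial H_z$ contains the corresponding side, because $\hat S$ is full or empty beyond that side.

Suppose that $\partial H_z$ has slope in $[-1,1]$; otherwise exchange the axes in what follows. Put $Q(z,\rho)=z+[-\rho,\rho]\times[-2\rho,2\rho]$. By De Giorgi's blow-up theorem \cite[Theorem 3.59]{AFP}, for small $\rho$ the rectangle $Q=Q(z,\rho)$ satisfies
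\[
\lambda(Q)\geq\rho,\qquad\int_Q\sigma(\nu)\,d\lambda\leq\sigma(Q\cap\partial H_z)+\epsilon\rho .
\]
Call $\rho$ suitable if the sides of $Q$ lie on lines of $\mathcal L$ and $\int_{\partial Q}|\mathbf 1_{\hat S}-\mathbf 1_{H_z}|\leq\epsilon\rho$. By the same theorem and Fubini's theorem, the suitable radii have density one at $0$. So there are arbitrarily small $\rho$ for which both $\rho$ and $(1-\epsilon)\rho$ are suitable. We also require that $Q$ meets no side of $\Omega$ that does not contain $z$.

By Vitali's covering theorem \cite[Theorem 1.10]{Fa}, finitely many disjoint rectangles $Q_i=Q(z_i,\rho_i)$ of this kind cover $\Omega$ up to $\lambda$-measure $\epsilon$. We have $\sum\rho_i\leq\lambda(\R^2)$. Put $Q_i'=Q(z_i,(1-\epsilon)\rho_i)$ and $R_i=Q_i'\cap\Omega$.

In $Q_i$, join the ends of $Q_i\cap\partial H_{z_i}$ by two horizontal segments and a vertical segment through $z_i$. Replace $\hat S$ in $Q_i$ by the side of this path that has the same trace on $\partial Q_i$ as $H_{z_i}$. The resulting set $S'$ agrees with $\hat S$ outside $\Omega$. On the compact set $\Omega'=\Omega\setminus\bigcup\operatorname{int}Q_i'$, its perimeter is at most $\epsilon+3\epsilon\sum\rho_i$.

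Divide the plane into squares of side $1/m$, and choose $y$ uniformly in $[0,1/m]^2$. Let $S''$ be the union of the squares whose lower left corner, shifted by $y$, lies in $S'$. For two adjacent squares $T$ and $T+e/m$, the mean length of $\partial S''$ between them is
\[
m\int_T|\mathbf 1_{S'}(z+e/m)-\mathbf 1_{S'}(z)|\,dz .
\]
This is at most the perimeter of $S'$ in the interior of their union. Summing, we find a large $m$ and a point $y$ for which $\partial S''\cap\Omega'$ has length at most $C\epsilon$. Near each $R_i$, the boundary of $S''$ is the path chosen above, with each segment moved by at most $1/m$. If $z_i\in\partial\Omega$, it is not moved.

Now take $A=\overline{S''\setminus\bigcup R_i}$ and $D=S''\cup\bigcup R_i$. This is a pattern satisfying (1). For large $m$, the ends of the chord of $R_i$ are within $C\epsilon\rho_i$ of the ends of $Q_i\cap\partial H_{z_i}$. This gives (2). Since $(1-\epsilon)\rho_i$ is suitable, it also gives (3).
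\end{proof}

\subsection{Completion of the proof}

Fix $\tau>0$ and put $\beta=\Delta\tau$. We have $N-L^2=\Sigma+\Delta(|U|-L^2/2)$. By \eqref{tight}, labellings outside $\mathcal U_K$ contribute $o(1)$ to $\Xi_L(\tau)$ if $K$ is large. For any fixed $\epsilon>0$, the same holds for configurations with labelling in $\mathcal U_K$ and $\Sigma>\epsilon L^2$, by Lemma \ref{energy} with $a$ large. Since $\Xi_L$ is even and convex on $\R$, we have $\Xi_L(\tau)\geq1$. Hence there are labellings $u_L\in\mathcal U_K$, with associated sets $U_L,V_L$, such that
\begin{equation}\label{best}
\frac1L\log\Xi_L(\tau)\leq\frac1L\log\mu_L(u_L)+\beta\Bigl(\frac{|U_L|}{L^2}-\frac12\Bigr)+o(1).
\end{equation}

Pass to a subsequence realizing the upper limit of the left-hand side. Every side of a block on $\partial U_L$ borders an unlabelled block, so $U_L/L$ has perimeter at most $4K$. By compactness, along a further subsequence the indicator functions of $U_L/L$ and $V_L/L$ converge almost everywhere to those of $S$ and $\Omega\setminus S$, for some set $S$ of finite perimeter. Let $\mathcal L$ be the set of horizontal and vertical lines on which both convergences hold almost everywhere.

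Take the pattern of Lemma \ref{approx}, and replace each coordinate $t$ of its corners by $\lfloor Lt\rfloor$. For large $L$ we obtain a lattice pattern $A_L\subset A\subset D\subset D_L$ with $\fe(A)+\fe(D)$ bounded. By Lemma \ref{add} and Proposition \ref{norm}(1),
\[
\cC(A,D)\geq\bigl(6\kappa+\cT(S)-C\epsilon-o(1)\bigr)L .
\]
Apply Lemma \ref{force} with $k=3r$. Let $X$ consist of the edges of $X^*$ within distance $2$ of $U_L$, and $Y$ of the edges of $Y^*$ within distance $2$ of $V_L$. The conditions on distances hold, and $u_L$ implies $\mathcal E_X\cap\mathcal E_Y$. By Lemma \ref{approx}(1), (3) and the convergence on the lines of $\mathcal L$,
\[
|X^*\setminus X|+|Y^*\setminus Y|\leq(C\epsilon+o(1))L .
\]
Using \eqref{base} and letting $\epsilon\to0$, we get $\limsup L^{-1}\log\mu_L(u_L)\leq\sigma(1,1)-\cT(S)$. The upper limit in \eqref{best} is therefore at most
\[
\sigma(1,1)+\tfrac12\beta-\cT(S)-\beta|\Omega\setminus S|\leq\Phi(\tau).
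\]
This proves Proposition \ref{upper}. \qed

\section{Proof of Proposition \ref{var}}\label{s:var}

Let $I(h)$ be the expression to be maximized. For $-\sigma_0\leq h\leq0$, consider the vector field
\[
\zeta(z_1,z_2)=\bigl(\min(h+\beta z_1,0),\,-w(h+\beta z_1)\bigr)\qquad(z_1\geq0),
\]
extended to $z_1<0$ by its value at $z_1=0$. It is continuous, takes values in $W$, and has distributional divergence in $[0,\beta]$. Its outward flux through the left and bottom sides of $\Omega$ is $I(h)$. Subtract the Gauss--Green formulas for $[0,2]^2$ and for $\hat S$, which apply after mollifying $\zeta$. We obtain
\begin{equation}\label{calib}
I(h)=\int_{\Omega\cap\partial^*\hat S}\zeta\cdot\nu\,d\mathcal H^1+\int_{\Omega\setminus S}\operatorname{div}\zeta\leq\cT(S)+\beta|\Omega\setminus S| .
\end{equation}
It remains to find $h$ and $S$ giving equality.

If $\beta\geq\sigma_0$, take $h=-\sigma_0$. If $\beta<\sigma_0$, take $h\in[-\sigma_0,-\beta]$ with $w(h+\beta)-w(h)=\beta$. Such an $h$ exists, since by \eqref{w} the difference is at least $\beta$ at the left endpoint and at most $\beta$ at the right endpoint. Let $S$ be the part of $\Omega$ above the graph of
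\[
y(z_1)=\bigl(w(h+\beta)-w(h+\beta z_1)\bigr)/\beta .
\]
This function is convex and nonincreasing, with $y(1)=0$ and $y(0)=\min(1,\sigma_0/\beta)$. Up to a null set, $\Omega\cap\partial^*\hat S$ consists of its graph and the segment $\{0\}\times[y(0),1]$. These form a monotone curve from $(0,1)$ to $(1,0)$.

On the graph, $\nu$ is almost everywhere a positive multiple of $(-w'(h+\beta z_1),-1)$, which is an outer normal of $W$ at $\zeta$. Hence $\zeta\cdot\nu=\sigma(\nu)$ there. The vertical segment is present only if $h=-\sigma_0$, and on it $\zeta\cdot\nu=\sigma_0=\sigma(\nu)$. Finally, $y(z_1)>0$ implies $h+\beta z_1<0$, so $\operatorname{div}\zeta=\beta$ on $\Omega\setminus S$. Thus equality holds in \eqref{calib}. \qed

\end{document}
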